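\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{basic}[thm]{Basic Inequality}
\theoremstyle{definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mL}{\mathscr{L}}
\newcommand{\mU}{\mathscr{U}}
\newcommand{\mV}{\mathscr{V}}
\newcommand{\mW}{\mathscr{W}}
\newcommand{\mF}{\mathscr{F}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sy}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{The Strong Maximal Rank Conjecture and Hermite polynomials}
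\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cotterill, Alonso Gonzalo and Zhang on the positivity of the classes of special maximal-rank loci for quadrics. By passing to residual linear series, we write the degree of each class in question as a non-negative combination of Hermite polynomials evaluated at a single integer. No computer calculation is needed. The argument also improves the asymptotic bound in the theorem, and shows that its bound on the codimension is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to study a curve $C$ of genus $g$ is through its {\it linear series}, and the equations satisfied by its images in projective space. When $C$ is general, the Brill--Noether theorem says that the series $(L,V)$ of degree $d$ and dimension $r$ form a variety $G^r_d(C)$ of dimension $\rho=g-(r+1)(r+g-d)$. The quadrics through the image of $C$ make up the kernel of the {\it multiplication map}
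\[
v_2:\sy^2V\to H^0(C,L^{\ot 2}).
\]
For a general series this map has maximal rank; this is the quadratic case of the {\it Maximal Rank Conjecture}, proved in all degrees by Larson \cite{Lar}. The {\it Strong Maximal Rank Conjecture} (SMRC) of Aprodu and Farkas \cite{AF} is about the locus $\mathcal{M}^r_d(C)\subset G^r_d(C)$ where the rank drops.

\medskip
We are concerned with the {\it surjective range}, in which
\[
N:=\binom{r+2}{2}-2d+g\ge 1.
\]
Here the source of $v_2$ exceeds the target in dimension by $N-1$, and $\mathcal{M}^r_d(C)$ has expected codimension $N$. The pushforward of its Porteous class to $\Pic^d(C)$ is called the {\it SMRC class}. It is said to be {\it positive} if its intersection number $\sigma(g,r,d)$ with the complementary power $\theta^{\rho-N}$ of the theta divisor is positive; the locus is then non-empty. Cotterill, Alonso Gonzalo and Zhang \cite[Thm 1.1]{CAZ} proved positivity for $N\le 7$, with four exceptions, and for $r\ge 12N-2$. From this they deduced new cases of the Bertram--Feinberg--Mukai conjecture on rank-two bundles with canonical determinant.

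\medskip
We reprove their theorem in the following form. The conditions in the first sentence are the standing assumptions of \cite{CAZ}. Note that $N+6\le 12N-2$ for every $N\ge 1$.

\begin{thm}[= Propositions~\ref{prop:large} and \ref{prop:small}]\label{thm:main}
Let $g,r,d$ be positive integers with $r+g-d\ge 0$ and $1\le N\le\rho$. If $N\le 7$, then $\sigma(g,r,d)>0$, apart from the cases
\begin{itemize}
\item[(i)] $N=1$ and $(g,r,d)=(1,2,3)$ or $(5,3,7)$,
\item[(ii)] $N=2$ and $(g,r,d)=(2,3,5)$ or $(7,4,10)$,
\end{itemize}
in which $\sigma(g,r,d)=0$. For arbitrary $N$, we have $\sigma(g,r,d)>0$ as soon as $r\ge N+6$.
\end{thm}

The bound $N\le 7$ cannot be raised: Example~\ref{ex:sharp} exhibits a {\it negative} SMRC class with $N=8$.

\medskip
The proof in \cite{CAZ}, which is the only earlier one we know of, expands the Chern class of $\sy^2V$ in Schur functions by a formula of Laksov, Lascoux and Thorup. The outcome is an alternating sum of values of shifted Schur functions. Its terms are compared by a branching rule when $r\ge 12N-2$. For $N\le 7$ they are determined with the help of a computer, which is then also used to check the remaining triples. We avoid this expansion by working with the {\it residual} space $H^0(\omega_C\ot L^{-1})$ in place of $V$. For $N\le 2r+1+g-d$, a range which includes every case of the theorem, we obtain
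\[
\sigma(g,r,d)=g!\sum_{k=0}^N b_k\,\frac{H_{N-k}(d-g-2)}{(N-k)!},\qquad\text{with } b_0>0\text{ and all } b_k\ge 0,
\]
where the $H_k$ are the Hermite polynomials. The signs of the $b_k$ come from one quadratic substitution in a contour integral. The theorem then follows from the three-term recurrence for $H_k$.

\medskip
Our description of the SMRC class by Porteous' formula is that of \cite{CAZ}, but we use none of the results proved there. The intersection numbers we need are due to Harris and Tu \cite{HT}, and were applied to multiplication maps by Farkas \cite{Far}. Passing to the residual series in order to shorten a Chern class calculation is also a known device; compare the genus 13 calculation of Farkas, Jensen and Payne \cite{FJP}. Recent work of Robu \cite{Rob} and Lian \cite{Lia} goes in a different direction, constructing components of $\mathcal{M}^r_d(C)$ of the expected dimension in the injective range. A survey of known cases of the SMRC is given in \cite[\S 2]{Rob}.

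\subsection*{Roadmap}
Section~\ref{sec:notation} fixes notation and recalls standard facts. Section~\ref{sec:tools} contains the combinatorial tools, the main one being Proposition~\ref{prop:b}, which gives the signs of the $b_k$. In Section~\ref{sec:class} we define the SMRC degree and prove the formula displayed above (Proposition~\ref{prop:formula}). In Section~\ref{sec:positivity} we deduce Theorem~\ref{thm:main}.

\section{Notation for linear series and their residuals}\label{sec:notation}

\begin{nt}
The integers $g,r,d$ always satisfy $r+g-d\ge0$ and $1\le N\le\rho$. We put
\[
s:=r+g-d,\qquad \chi:=d-g+1,\qquad x:=d-g-2.
\]
Thus $r+1=\chi+s=x+3+s$ and $\rho=g-(r+1)s$.
\end{nt}

\begin{nt}
Let $C$ be a general complex curve of genus $g$, and $\pi:C\times\Pic^d(C)\to\Pic^d(C)$ the projection. Let $\mL$ be a Poincar\'e bundle, normalized to be trivial on $\{P_0\}\times\Pic^d(C)$ for some point $P_0$. We work in rational cohomology and omit pullbacks from the notation. The class $\theta$ of a theta divisor $\Theta$ satisfies $\int\theta^g=g!$.
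\end{nt}

\begin{nt}
Write $G=G^r_d(C)$, and let $\mV$ be its tautological bundle, with fiber $V$ at $(L,V)$. Let $\tG\cong G^{s-1}_{2g-2-d}(C)$ be the variety of pairs $(L,W)$, where $L\in\Pic^d(C)$ and $W\subset H^0(\omega_C\ot L^{-1})$ has dimension $s$. Let $\mW$ be its tautological bundle, and let $y_1,\dots,y_s$ be the Chern roots of $\mW^\vee$. When $s=0$ this means that $\tG=\Pic^d(C)$ and $\mW=0$; empty products and determinants equal $1$.
\end{nt}

We use the theorems of Brill--Noether and Gieseker--Petri \cite[Ch.~IV--V]{ACGH} in the following form. Both $G$ and $\tG$ are smooth and projective of pure dimension $\rho$. They map onto $W^r_d(C)\subset\Pic^d(C)$, isomorphically over the complement of $W^{r+1}_d(C)$. The latter locus has dimension
\begin{equation}\label{eq:BN}
g-(r+2)(s+1)=\rho-(r+s+2),
\end{equation}
and is empty if this number is negative.

\medskip
By \cite[Ch.~VIII, \S2]{ACGH}, we have $c_1(\mL)=d\eta+\gamma$, where $\eta$ is the class of a point of $C$, $\eta^2=\eta\gamma=0$ and $\gamma^2=-2\eta\theta$. Hence, for a line bundle $M$ on $C$ and an integer $k$, Grothendieck--Riemann--Roch gives
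\begin{equation}\label{eq:GRR}
\ch\big(\pi_!(M\ot\mL^{\ot k})\big)=(\deg M+kd-g+1)-k^2\theta .
\end{equation}
Chern characters will be converted into total Chern classes by the usual rule
\begin{equation}\label{eq:log}
\log c=\sum_{k\ge1}(-1)^{k-1}(k-1)!\,\ch_k .
\end{equation}

\section{Schur functions, the Catalan triangle, and Hermite polynomials}\label{sec:tools}

In this section $s$ and $\chi$ may be any non-negative integers, and $y=(y_1,\dots,y_s)$ and $\theta$ are variables. Partitions have at most $s$ parts. We write $\Delta(y)=\prod_{i<j}(y_i-y_j)=\det(y_i^{s-j})$, and $\bfs_\la(y)=\det(y_i^{\la_j+s-j})/\Delta(y)$ for the Schur function of $\la$.

\subsection{A contour integral}

\begin{defn}
For a function $f$ holomorphic near the torus $|y_1|=\dots=|y_s|=1$, let
\[
\langle f\rangle:=\frac{(-1)^{\binom s2}}{s!}\oint\cdots\oint f(y)\,\Delta(y)^2\prod_{j=1}^s y_j^{\chi}e^{1/y_j}\,\frac{dy_j}{2\pi\sqrt{-1}},
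\]
the integral being taken over that torus.
\end{defn}

\begin{lem}\label{lem:schur}
For every partition $\la$, we have
\[
\langle\bfs_\la\rangle=\det\bigg(\frac{1}{(\chi+s+\la_i-i+j)!}\bigg)_{1\le i,j\le s}>0.
\]
\end{lem}

\begin{proof}
We have $(-1)^{\binom s2}\bfs_\la\Delta^2=\det(y_k^{\la_i+s-i})\det(y_k^{j-1})$. Expand both determinants and integrate term by term, noting that $y^{m}e^{1/y}$ has residue $1/(m+1)!$ at $0$. The result is $s!$ times the determinant in the statement (this is Andr\'eief's identity).

Now put $\ell_i=\chi+2s+\la_i-i$. Multiplying row $i$ by $\ell_i!$ turns the $(i,j)$ entry into $\ell_i(\ell_i-1)\cdots(\ell_i-s+j+1)$, a monic polynomial of degree $s-j$ in $\ell_i$. So the determinant equals $\Delta(\ell_1,\dots,\ell_s)/\prod_i\ell_i!$, which is positive because $\ell_1>\dots>\ell_s$.
\end{proof}

\subsection{The Catalan triangle}
Let
\[
u(z)=\tfrac12\big(1-\sqrt{1-4z}\big)=z+z^2+2z^3+5z^4+\cdots\qquad(|z|<\tfrac14),
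\]
so that $u(1-u)=z$. Writing $u(z)^j=\sum_m a_{j,m}z^m$ defines an upper unitriangular matrix $(a_{j,m})_{j,m\ge0}$. The next lemma is well known, as is the method of proof; see \cite{CLW} for more general statements.

\begin{lem}\label{lem:catalan}
All minors of $(a_{j,m})$ are non-negative.
\end{lem}

\begin{proof}
Let $A_n=(a_{j,m})_{0\le j,m<n}$. Since $u=z/(1-u)$, we have $u^j=z(u^{j-1}+u^j+\cdots)$ for $j\ge1$. In matrix form,
\[
A_{n+1}=\begin{pmatrix}1&0\\0&T_nA_n\end{pmatrix},
\]
where $T_n$ has ones on and above the diagonal and zeros below. In terms of matrix units, $T_n=(I+E_{1,2})(I+E_{2,3})\cdots(I+E_{n-1,n})$, and each factor has non-negative minors. By the Cauchy--Binet formula this property is preserved under products, so the lemma follows by induction on $n$.
\end{proof}

\subsection{A quadratic substitution}

\begin{defn}\label{def:b}
Let
\[
\Gamma(y;\theta):=\prod_{j=1}^s(1-y_j)^{\chi}\,e^{\theta/(1-y_j)}\prod_{1\le i\le j\le s}(1-y_i-y_j).
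\]
Let $\Gamma_k(y;\theta)$ be the homogeneous part of degree $k$ of this power series in $y_1,\dots,y_s,\theta$, and set $b_k:=\langle\Gamma_k(y;1)\rangle$.
\end{defn}

\begin{prop}\label{prop:b}
We have $b_0>0$, and $b_k\ge0$ for all $k$. If $s\le1$, then $b_k=0$ for all $k\ge1$.
\end{prop}

\begin{proof}
Fix $0<t<\frac18$, so that $\sum_kb_kt^k=\langle\Gamma(ty;t)\rangle$. In this integral, substitute
\[
z_j=y_j(1-ty_j),\qquad\text{that is,}\qquad y_j=u(tz_j)/t .
\]
Then
\[
\frac1{z_j}=\frac1{y_j}+\frac{t}{1-ty_j},\qquad dz_j=(1-2ty_j)\,dy_j,\qquad \Delta(z)=\Delta(y)\prod_{i<j}(1-ty_i-ty_j).
\]
The substitution therefore absorbs every factor of $\Gamma$:
\[
\Gamma(ty;t)\,\Delta(y)^2\prod_jy_j^\chi e^{1/y_j}\,dy_j=\Delta(y)\,\Delta(z)\prod_jz_j^\chi e^{1/z_j}\,dz_j .
\]
The right side is holomorphic for $0<|z_j|<2$. Each $z_j$ runs over a loop in this region which winds once around $0$, and we may deform this loop to the unit circle.

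Since $y_i^{\,j}=\sum_ma_{j,m}t^{m-j}z_i^m$, the Cauchy--Binet formula gives
\[
\Delta(y)=\det(y_i^{s-j})=\Delta(z)\sum_\la K_\la\,t^{|\la|}\,\bfs_\la(z),\qquad K_\la:=\det(a_{s-i,\,\la_j+s-j})_{1\le i,j\le s},
\]
and the resulting series for $\Delta(y)$ converges uniformly on the unit torus. Integrating and comparing powers of $t$, we find
\[
b_k=\sum_{|\la|=k}K_\la\,\langle\bfs_\la\rangle .
\]
Here $K_\emptyset=1$, every $K_\la$ is non-negative by Lemma~\ref{lem:catalan}, and every $\langle\bfs_\la\rangle$ is positive by Lemma~\ref{lem:schur}. Finally, if $s\le1$ then $\Delta=1$, so that $K_\la=0$ for $\la\ne\emptyset$.
\end{proof}

\subsection{Hermite polynomials}
The {\it Hermite polynomials} are defined by $e^{xt-t^2/2}=\sum_kH_k(x)t^k/k!$. Differentiating in $t$ gives
\begin{equation}\label{eq:rec}
H_0=1,\qquad H_1=x,\qquad H_{k+1}=xH_k-kH_{k-1}.
\end{equation}
We need only the classical bound on their zeros.

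\begin{lem}\label{lem:hermite}
If $x>0$ and $x^2\ge4(N-1)$, then $H_0(x),\dots,H_N(x)$ are positive.
\end{lem}

\begin{proof}
We claim that $H_k\ge\frac x2H_{k-1}>0$ for $1\le k\le N$. This is clear for $k=1$. If it holds for some $k\le N-1$, then \eqref{eq:rec} gives $H_{k+1}\ge(x-\frac{2k}{x})H_k\ge\frac x2H_k$.
\end{proof}

\section{SMRC classes in terms of residual series}\label{sec:class}

\subsection{The SMRC degree}
We first record what the hypothesis $1\le N\le\rho$ says about $x=d-g-2$.

\begin{basic}\label{basic}
We have
\begin{equation}\label{eq:basic}
2N\le\rho+N=1+\binom{x+2}{2}-\binom s2 .
\end{equation}
Moreover, $x\ge\frac{r-3}{2}$ and $x\ge0$.
\end{basic}

\begin{proof}
Since $d-g=r-s=x+2$, the definitions give
\[
\rho+N=\binom{r+2}{2}-(r+1)s-2(r-s)=1+\frac{(r-1)(r-2s)}{2}=1+\binom{r-s}{2}-\binom s2 .
\]
As $\rho+N\ge2$, we must have $r\ge2$ and $r\ge2s+1$. So the integer $x=r-s-2$ is at least $\frac{r-3}2>-1$.
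\end{proof}

In particular $d>g$, so $\mF:=\pi_*(\mL^{\ot2})$ is a vector bundle of rank $2d-g+1$ with fibers $H^0(L^{\ot 2})$, and $R^1\pi_*(\mL^{\ot 2})=0$. The locus $\mathcal{M}^r_d(C)$ is where the multiplication map $\sy^2\mV\to\mF$ on $G$ fails to be surjective. Its Porteous class \cite[\S14.4]{Ful} is $c_N(\sy^2\mV^\vee-\mF^\vee)$.

\begin{defn}
The {\it SMRC degree} is
\[
\sigma(g,r,d):=\int_Gc_N(\sy^2\mV^\vee-\mF^\vee)\cdot\theta^{\rho-N}.
\]
\end{defn}

\begin{rem}
In \cite{CAZ} this product is formed on a Grassmann bundle containing $G$, and its degree is $g!\,S(g,r,d)$ in the notation used there. It depends on $(g,r,d)$ alone, so nothing is lost by taking $C$ general and complex. If $\mathcal{M}^r_d(C)$ is empty, then $\sy^2\mV^\vee-\mF^\vee$ is the class of a bundle of rank $N-1$, and $\sigma(g,r,d)=0$.
\end{rem}

\subsection{Intersection numbers on the variety of residual series}
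The following is the formula of Harris and Tu \cite{HT}, written as an integral. We include a proof.

\begin{lem}\label{lem:HT}
Let $f(y;\theta)$ be a homogeneous polynomial of degree $\rho$ that is symmetric in $y_1,\dots,y_s$. Then $\int_{\tG}f(y;\theta)=g!\,\langle f(y;1)\rangle$.
\end{lem}

\begin{proof}
We may assume that $s\ge 1$ and $f=\bfs_\la(y)\theta^{\rho-|\la|}$. Choose a reduced divisor $Z$ on $C$ of large degree $m$, and let $E=\pi_*(\omega_C(Z)\ot\mL^{-1})$. By \eqref{eq:GRR} and \eqref{eq:log}, this bundle has rank $n=m-\chi$, and $c(E)^{-1}=e^\theta$. Let $q:\Gr(s,E)\to\Pic^d(C)$ be the Grassmann bundle, with tautological subbundle $\mU$.

Evaluation at the points of $Z$ maps $\mU$ to a sum of $m$ line bundles with $c_1=0$. The zero scheme of this map is $\tG$, on which $\mU$ restricts to $\mW$, and it has the expected codimension $ms$. Writing $y_j$ also for the Chern roots of $\mU^\vee$, we get $[\tG]=(y_1\cdots y_s)^m$, and hence $\bfs_\la(y)\cdot[\tG]=\bfs_{\mu}(y)$ with $\mu_i=\la_i+m$.

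The Gysin formula for Grassmann bundles \cite[Prop.~1]{JLP} states that
\[
q_*\bfs_\mu(y)=\det\big(h_{\mu_i-(n-s)-i+j}\big)_{1\le i,j\le s},\qquad\text{where }\sum_kh_k=c(E)^{-1}.
\]
In our case $h_k=\theta^k/k!$ and $\mu_i-(n-s)=\chi+s+\la_i$. By Lemma~\ref{lem:schur}, the determinant is $\langle\bfs_\la\rangle\,\theta^{(r+1)s+|\la|}$. Multiplying by $\theta^{\rho-|\la|}$ gives $\langle\bfs_\la\rangle\,\theta^g$, as required.
\end{proof}

\subsection{Relating the SMRC degree to Hermite polynomials}

\begin{prop}\label{prop:formula}
If $N\le r+s+1$, then
\begin{equation}\label{eq:formula}
\sigma(g,r,d)=g!\sum_{k=0}^Nb_k\,\frac{H_{N-k}(x)}{(N-k)!}.
\end{equation}
\end{prop}

\begin{proof}
Let $Y$ be the intersection of $W^r_d(C)$ with $\rho-N$ general members of the very ample system $|3\Theta|$. By \eqref{eq:BN} and the bound on $N$, it does not meet $W^{r+1}_d(C)$. So $Y$ is smooth and projective of pure dimension $N$, and we may identify it with its preimages in $G$ and in $\tG$. In each of these its class is $(3\theta)^{\rho-N}$.

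Along $Y$ both series are complete, so $\pi_!\mL=\mV-\mW^\vee$ there, by Serre duality. Dualizing and applying \eqref{eq:GRR}, we obtain on $Y$
\[
\ch(\mV^\vee)=\chi+\theta+\ch(\mW),\qquad \ch(\mW)=\sum_je^{-y_j},\qquad \ch(\mF^\vee)=2d-g+1+4\theta .
\]
Any vector bundle $E$ satisfies $2\ch(\sy^2E)=\ch(E)^2+\sum_k2^k\ch_k(E)$. Therefore, up to an additive constant,
\[
\ch(\sy^2\mV^\vee-\mF^\vee)=\Big((\chi-3)\theta+\frac{\theta^2}2\Big)+\sum_j(\chi+\theta)e^{-y_j}+\ch(\sy^2\mW).
\]
Now apply \eqref{eq:log}, recalling that $\chi-3=x$. The first term contributes the factor $e^{x\theta-\theta^2/2}$ to the total Chern class. The term $\chi e^{-y_j}$ contributes $(1-y_j)^\chi$, and the term $\theta e^{-y_j}$ contributes $\exp(\theta+\theta y_j+\theta y_j^2+\cdots)=e^{\theta/(1-y_j)}$. The last term contributes $\prod_{i\le j}(1-y_i-y_j)$. Thus
\[
c(\sy^2\mV^\vee-\mF^\vee)=e^{x\theta-\theta^2/2}\cdot\Gamma(y;\theta)\qquad\text{on }Y.
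\]
Integrating over $Y$ and dividing by $3^{\rho-N}$ yields
\[
\sigma(g,r,d)=\sum_{k=0}^N\frac{H_{N-k}(x)}{(N-k)!}\int_{\tG}\Gamma_k(y;\theta)\,\theta^{\rho-k}.
\]
The integral on the right equals $g!\,b_k$ by Lemma~\ref{lem:HT}.
\end{proof}

\section{Positivity of SMRC classes}\label{sec:positivity}

Propositions~\ref{prop:b} and \ref{prop:formula} together give the following criterion:
\begin{equation}\label{eq:criterion}
\text{if } N\le r+1 \text{ and } H_0(x),\dots,H_N(x)>0,\text{ then }\sigma(g,r,d)>0 .
\end{equation}

\begin{prop}\label{prop:large}
If $r\ge N+6$, and in particular if $r\ge12N-2$, then $\sigma(g,r,d)>0$.
\end{prop}

\begin{proof}
Basic Inequality~\ref{basic} gives $x\ge\frac{N+3}2$, so that $x^2-4(N-1)\ge\frac14(N-5)^2\ge0$. Now apply Lemma~\ref{lem:hermite} and \eqref{eq:criterion}.
\end{proof}

\begin{prop}\label{prop:small}
If $N\le7$, then $\sigma(g,r,d)>0$, except for the four triples listed in Theorem~\ref{thm:main}, for which $\sigma(g,r,d)=0$.
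\end{prop}

\begin{proof}
Recall that $r+1\ge x+3$. If $x\ge5$, then $N\le r+1$ and $x^2>24\ge4(N-1)$, so Lemma~\ref{lem:hermite} and \eqref{eq:criterion} apply again.

Suppose that $0\le x\le4$. In the following table, the second column comes from \eqref{eq:basic} and the hypothesis $N\le7$, and the third from the recurrence \eqref{eq:rec}.
\[
\begin{array}{c|c|l}
x& N\text{ is at most}&H_0(x),\,H_1(x),\,\dots\\ \hline
0&1&1,\ 0\\
1&2&1,\ 1,\ 0\\
2&3&1,\ 2,\ 3,\ 2\\
3&5&1,\ 3,\ 8,\ 18,\ 30,\ 18\\
4&7&1,\ 4,\ 15,\ 52,\ 163,\ 444,\ 961,\ 1180
\end{array}
\]
In every row $N\le x+3\le r+1$. So \eqref{eq:criterion} applies unless $(x,N)$ is $(0,1)$ or $(1,2)$.

In these two cases $2N=1+\binom{x+2}2$, and \eqref{eq:basic} forces $\rho=N$ and $s\in\{0,1\}$. By Proposition~\ref{prop:b}, formula \eqref{eq:formula} then reduces to $\sigma(g,r,d)=g!\,b_0H_N(x)/N!=0$. The triples are recovered from $r=x+2+s$, $g=N+(r+1)s$ and $d=g+x+2$. They are $(1,2,3)$ and $(5,3,7)$ for $N=1$, and $(2,3,5)$ and $(7,4,10)$ for $N=2$.
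\end{proof}

This proves Theorem~\ref{thm:main}. The next entry in the last row of the table shows why it stops at $N=7$.

\begin{ex}\label{ex:sharp}
Let $(g,r,d)=(16,7,22)$, so that $s=1$, $x=4$ and $N=\rho=8\le r+s+1$. Here $b_0=1/8!$, the other $b_k$ vanish, and $H_8(4)=4\cdot1180-7\cdot961=-2007$. Hence
\[
\sigma(16,7,22)=-2007\binom{16}{8}<0 .
\]
It follows that $\mathcal{M}^7_{22}(C)$ is non-empty, and that it cannot have its expected dimension $0$. This agrees with \cite[\S4.3]{CAZ}, where series with a base point are shown to sweep out curves in this locus.
\end{ex}

\begin{thebibliography}{ACGH}

\bibitem[AF]{AF} M.~Aprodu and G.~Farkas, {\it Koszul cohomology and applications to moduli}, in: Grassmannians, moduli spaces and vector bundles, Clay Math. Proc. {\bf 14}, Amer. Math. Soc., 2011, 25--50.

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, {\it Geometry of algebraic curves, Vol.~I}, Springer, 1985.

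\bibitem[CLW]{CLW} X.~Chen, H.~Liang and Y.~Wang, {\it Total positivity of Riordan arrays}, European J. Combin. {\bf 46} (2015), 68--74.

\bibitem[CAZ]{CAZ} E.~Cotterill, A.~Alonso Gonzalo and N.~Zhang, {\it The Strong Maximal Rank Conjecture and higher rank Brill--Noether theory}, J. London Math. Soc. (2) {\bf 104} (2021), 169--205; arXiv:1906.07618.

\bibitem[Far]{Far} G.~Farkas, {\it Koszul divisors on moduli spaces of curves}, Amer. J. Math. {\bf 131} (2009), 819--867.

\bibitem[FJP]{FJP} G.~Farkas, D.~Jensen and S.~Payne, {\it The non-abelian Brill--Noether divisor on $\overline{\mathcal M}_{13}$ and the Kodaira dimension of $\overline{\mathcal R}_{13}$}, Geom. Topol. {\bf 28} (2024), 803--866.

\bibitem[Ful]{Ful} W.~Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HT]{HT} J.~Harris and L.~Tu, {\it Chern numbers of kernel and cokernel bundles}, Invent. Math. {\bf 75} (1984), 467--475.

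\bibitem[JLP]{JLP} T.~J\'ozefiak, A.~Lascoux and P.~Pragacz, {\it Classes of determinantal varieties associated with symmetric and skew-symmetric matrices}, Math. USSR Izv. {\bf 18} (1982), 575--586.

\bibitem[Lar]{Lar} E.~Larson, {\it The Maximal Rank Conjecture}, arXiv:1711.04906.

\bibitem[Lia]{Lia} C.~Lian, {\it General curves on smooth quadric hypersurfaces}, arXiv:2611.23141.

\bibitem[Rob]{Rob} V.~Robu, {\it The Stratified and the Strong Maximal Rank Conjecture in $\mathbb{P}^3$ and $\mathbb{P}^4$}, arXiv:2605.24612.

\end{thebibliography}

\end{document}
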